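\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\der}{\mathrm{d}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\re}{Re}

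\begin{document}
\title[Convergence of SYZ mirrors]{The domain of convergence of SYZ mirrors\\ of toric Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SYZ mirror of a toric Calabi-Yau manifold, constructed by Chan, Lau and Leung, has generating series of open Gromov-Witten invariants as its coefficients. These series are known to converge near the large radius limit. We determine their domain of convergence for every toric Calabi-Yau 3-fold. A K\"ahler class is a function on the lattice points of the toric polygon, and it is interior to the domain exactly when it extends to a convex function with Hessian determinant greater than $\pi^2$. In any dimension $n$ we prove convergence once all toric curves have area at least $n\log 5n$, which is asymptotically optimal, and we classify the manifolds whose series converge on the whole K\"ahler cone. We also find the exact domain for canonical bundles of toric Fano manifolds, where the invariants count lattice walks up to sign. Throughout these domains the K\"ahler parameters are exponentials of periods over integral cycles.
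\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Strominger-Yau-Zaslow program builds the mirror of a Calabi-Yau manifold by dualizing a Lagrangian torus fibration and correcting the result by counts of holomorphic disks. For a toric Calabi-Yau manifold $X$ this was carried out by Chan, Lau and Leung \cite{CLL}. Their main theorem gives the mirror as a hypersurface $\check X$ whose coefficients are infinite series in the K\"ahler parameters. They conjectured that these series invert the mirror map, in the sense that the K\"ahler parameters are exponentials of periods of $\check X$ over integral cycles.

The series have since been computed, by Lau-Leung-Wu \cite{LLW} for surfaces, by Chan-Lau-Tseng \cite{CLT} for canonical bundles of toric Fano manifolds, and by Chan-Cho-Lau-Tseng \cite{CCLT} in general. The last work proves the conjecture near the large radius limit, using cycles with complex coefficients. Lau \cite{Lau} identified the series with the slab functions of Gross-Siebert \cite{GS}. Integral cycles were constructed by Doran-Kerr \cite{DK} for local del Pezzo surfaces, and by Ruddat-Siebert \cite{RS} for toric degenerations.

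All of these general results are formal, or hold in an unspecified neighborhood of the large radius limit. They do not say whether a given K\"ahler manifold $(X,\omega)$ has an SYZ mirror over $\C$, or how fast its disk invariants grow. We answer these questions for all 3-folds, and give sharp results in higher dimensions.

We begin with notation. Let $\dim X=n$ and $d=n-1$. As in \cite{CLL}, $X$ is K\"ahler and its fan is the cone over a unimodular triangulation of a lattice polytope $P\subset\R^d$. We exclude the trivial case $X=\C^n$. The points $a$ of $A=P\cap\Z^d$ index the toric divisors $D_a$ and the basic disk classes $\beta_a$. A K\"ahler class is written $[\omega]=\sum_a h_aD_a$, where $h:A\to\R$ is determined up to an affine function. For $Q\in(\C^\times)^A$ with $|Q_a|=e^{-h_a}$, put $q^\alpha=\prod_aQ_a^{D_a\cdot\alpha}$, so that $|q^\alpha|=\exp(-\int_\alpha\omega)$. The phases of $Q$ record the $B$-field. The SYZ mirror of \cite{CLL} is
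\begin{equation}\label{SYZ}
\check X=\Big\{(u,v,z)\in\C^2\times(\C^\times)^d:\ uv=\sum_{a\in A}Q_a\big(1+\delta_a(q)\big)z^a\Big\},
\end{equation}
where $\delta_a(q)=\sum_{\alpha\neq0}n_{\beta_a+\alpha}q^\alpha$ and the $n_{\beta_a+\alpha}$ are one-pointed genus zero open Gromov-Witten invariants of a toric fiber. We say that \emph{the SYZ mirror converges at $\omega$} if every $\delta_a$ converges absolutely there.

When $n=3$, define
\begin{equation}\label{kappa}
\kappa(\omega)=\sup_\varphi\ \min_P\sqrt{\det\Hess\varphi}\ \in(0,\infty],
\end{equation}
where $\varphi$ runs over the smooth convex functions on the closed polygon $P$ with $\varphi|_A=h$. Note that $\kappa(s\omega)=s\kappa(\omega)$. Our main result is the following.

\begin{theorem}\label{thm3}
Let $X$ be a toric Calabi-Yau 3-fold and $\omega$ a K\"ahler class.
\begin{enumerate}
\item If $\kappa(\omega)>\pi$, the SYZ mirror converges at $\omega$.
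\item If $\kappa(\omega)=\pi$, then $\sum_\alpha|n_{\beta_a+\alpha}q^\alpha|^2<\infty$ for every $a$.
\item If $\kappa(\omega)<\pi$, the terms $n_{\beta_a+\alpha}q^\alpha$ are unbounded for some $a$.
\end{enumerate}
If $X$ has a compact toric divisor, then $\kappa(\omega)<\infty$ and
\begin{equation}\label{growth}
\limsup_{\int_\alpha\omega\to\infty}\ \frac{\log\max_a|n_{\beta_a+\alpha}|}{\int_\alpha\omega}=\frac{\pi}{\kappa(\omega)}.
\end{equation}
\end{theorem}

The proof uses the amoeba of the mirror curve. The flat coordinates are the intercepts of the facets of its Ronkin function. A Monge-Amp\`ere comparison shows that no hole of the amoeba can close while $\kappa>\pi$, whatever the $B$-field. This makes the mirror map proper, and hence invertible, over the whole region. For one special $B$-field the mirror curve is a Harnack curve. It acquires a node when $\kappa$ reaches $\pi$, and the node is a true singularity of the series.

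The next theorem holds in all dimensions, and its bound does not depend on the fan.

\begin{theorem}\label{thmn}
Let $X$ be a toric Calabi-Yau $n$-fold.
\begin{enumerate}
\item The SYZ mirror converges at $\omega$ if every compact toric curve has area at least $n\log5n$. For $X=K_{\proj^{n-1}}$ with $n\geq3$, it does not converge if a line has area at most $n\log n-\frac12$.
\item If every point of $A$ lies on an edge of $P$, all $\delta_a$ are polynomials. Otherwise, for every K\"ahler class $\omega$, the SYZ mirror fails to converge at $s\omega$ for all small $s>0$.
\end{enumerate}
\end{theorem}

Now let $X=K_Y$ with $Y$ a toric Fano manifold. Then $A=\{0\}\cup B$, where $B$ is the set of primitive ray generators of $Y$, and only $\delta_0$ is nonzero. Order $\Z^d$ lexicographically. A word in the alphabet $B$ is an \emph{excursion} if its partial sums are all $\geq0$ and its total sum is $0$. A nonempty excursion is \emph{irreducible} if no shorter nonempty block of consecutive letters is an excursion.

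\begin{theorem}\label{thmF}
Let $X=K_Y$, where $Y$ is a toric Fano manifold of dimension $d\geq2$.
\begin{enumerate}
\item For $\alpha\neq0$, $(-1)^{c_1(Y)\cdot\alpha}n_{\beta_0+\alpha}$ is the number of irreducible excursions in which each $b\in B$ occurs $D_b\cdot\alpha$ times.
\item Add a linear function to $h$ so that the numbers $y_b=e^{h_0-h_b}$ satisfy $\sum_by_bb=0$. The SYZ mirror converges at $\omega$ if and only if
\begin{equation}\label{mahler}
\mathrm m(y):=\int_{[0,1]^d}\log\Big|\sum_{b\in B}y_b\big(1-e^{2\pi i\,b\cdot\theta}\big)\Big|\,\der\theta\ \leq\ 0.
\end{equation}
\end{enumerate}
\end{theorem}

Finally, the conjecture of \cite{CLL} holds on these domains. Let
$$\check\Omega=(2\pi i)^{-d}\,\der\log z_1\wedge\dots\wedge\der\log z_d\wedge\der\log u$$
be the normalized volume form, and let $q_j=q^{\alpha_j}$ for a basis $\alpha_1,\dots,\alpha_l$ of $H_2(X,\Z)$.

\begin{theorem}\label{thmP}
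Suppose that $n=3$ and $\kappa(\omega)>\pi$, or that all compact toric curves have area at least $n\log5n$, or that $X=K_Y$ as above and $\mathrm m(y)<0$. Then, for every $B$-field, there are integral $n$-cycles $\gamma_1,\dots,\gamma_l$ in $\check X$, locally continuous in $Q$, such that
$$q_j=\exp\Big(-\int_{\gamma_j}\check\Omega\Big),\qquad j=1,\dots,l.$$
\end{theorem}

As usual, we read the conjecture as asking for $l$ integral cycles with these periods; they do not span $H_n(\check X,\Z)$ in general. The point of Theorem \ref{thmP} is its range of validity.

\medskip
\noindent\textbf{Example: $X=K_{\proj^2}$.} Denote the steps $(1,0),(0,1),(-1,-1)$ by $\mathsf a,\mathsf b,\mathsf c$. The irreducible excursions of lengths $3$ and $6$ are
$$\mathsf{abc},\ \mathsf{bac};\qquad\mathsf{aabbcc},\ \mathsf{bbaacc},\ \mathsf{aacbbc},\ \mathsf{abbcac},\ \mathsf{baacbc}.$$
They account for the first terms of $1+\delta_0=1-2q+5q^2-32q^3+\cdots$. If a line has area $t$, the series converges absolutely if and only if
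$$t\ \geq\ t_c=3\log3-\sum_{j\geq1}\frac{(3j)!}{j\,(j!)^3\,27^j}=2.907\ldots.$$
Consequently $\kappa(\omega)=\pi t/t_c$. \hfill$\square$

\begin{remark}
The number $t_c$ is the value of the flat coordinate at the conifold point. For one-parameter examples like this one, its expression as a Mahler measure and its relation to the growth of invariants are well known \cite{RV,DK}. Recently Maennel-Vanhove \cite{MV} gave upper and lower bounds for the Taylor radius of the inverse mirror map along a one-parameter family of non-toric local Calabi-Yau manifolds. Iritani \cite{Ir} proves convergence of closed potentials near the large radius limit by localization.

Our analytic tools come from Passare-Rullg\aa rd \cite{PR}, Mikhalkin \cite{Mi} and Mikhalkin-Rullg\aa rd \cite{MR}. The map $\Psi$ of Section \ref{sec3} is the exponential of functions introduced in \cite{PR}. Kenyon-Okounkov \cite{KO} and Olarte \cite{Ol} used Ronkin functions to parametrize real Harnack curves. The additional step here is to control all complex mirror curves by a single convex barrier.
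\end{remark}

\begin{remark}
We do not find the exact domain for every $X$ of dimension $n\geq4$. The proof of Theorem \ref{thm3} rests on a sharp inequality for plane amoebas, for which we have no substitute in more variables. For general 3-folds we also leave open whether the convergence at $\kappa(\omega)=\pi$ is absolute.
\end{remark}

Section \ref{sec2} recalls the open mirror theorem, and Section \ref{sec3} collects facts on Ronkin functions. Section \ref{sec4} proves the uniform bound and the convergence criterion for 3-folds. Lattice walks, periods and further examples are treated in Section \ref{sec5}.

\section{The SYZ mirror and the mirror map}\label{sec2}

\subsection{K\"ahler parameters}
Writing $\alpha_a=D_a\cdot\alpha$, we have
$$H_2(X,\Z)=\Big\{\alpha\in\Z^A:\ \sum_a\alpha_a=0,\ \sum_a\alpha_aa=0\Big\},\qquad\int_\alpha\omega=h(\alpha):=\sum_ah_a\alpha_a.$$
Let $\cK\subset\R^A$ be the open convex cone of those $h$ which define K\"ahler classes. These are the functions whose piecewise linear extension is strictly convex across every interior wall of the triangulation. For $h\in\cK$, let $t(h)$ be the least area of a compact toric curve. For $\cS\subset\R^A$ put
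$$V(\cS)=\{Q\in(\C^\times)^A:\ (-\log|Q_a|)_a\in\cS\}.$$

Let $\M$ be the monoid generated by the classes $\alpha$ with exactly one negative entry. By convexity, each $h\in\cK$ is positive on $\M-\{0\}$. Since $\cK$ is open, there is $\epsilon>0$, depending on $h$, with
\begin{equation}\label{linear}
h(\alpha)\geq\epsilon\|\alpha\|\qquad(\alpha\in\M).
\end{equation}

\subsection{The open mirror theorem}
For $c\in\C^A$ write $f_c=\sum_ac_az^a$. Let $\CT$ denote the constant term in $z$, and put
\begin{equation}\label{g}
g_a(c)=\sum_{k\geq2}\frac1k\CT\Big(-\sum_{b\neq a}\frac{c_b}{c_a}z^{b-a}\Big)^k
=\sum_\alpha\frac{(-1)^{\alpha_a}(-\alpha_a-1)!}{\prod_{b\neq a}\alpha_b!}\,c^\alpha.
\end{equation}
The last sum is over the classes whose only negative entry is $\alpha_a$. As the $g_a$ have no constant term, the system
\begin{equation}\label{system}
\xi_a=g_a(Qe^\xi)\quad(a\in A),\qquad Qe^\xi:=(Q_be^{\xi_b})_{b\in A},
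\end{equation}
has a unique solution in the maximal ideal of $\Q[[\M]]$. The only input from Gromov-Witten theory that we need is the following; see \cite[Section 5]{Lau} for this formulation.

\begin{theorem}[Chan-Cho-Lau-Tseng \cite{CCLT}]\label{omt}
If $\xi$ is the solution of \eqref{system}, then $1+\delta_a=e^{\xi_a}$ for all $a\in A$.
\end{theorem}

In particular $\delta_a=0$ when $a$ is a vertex of $P$. We write $c(Q)_a=Q_a(1+\delta_a(q))$, so that $\check X=\{uv=f_{c(Q)}\}$.

Let $\cC\subset\R^A$ be the interior of the set where $\sum_\alpha|n_{\beta_a+\alpha}|e^{-h(\alpha)}<\infty$ for all $a$. It is convex, and $c(Q)$ is holomorphic on $V(\cC)$. By \eqref{linear}, if the terms of these sums are bounded at some $h\in\cK$, then $sh\in\cC$ for all $s>1$.

\section{Ronkin functions}\label{sec3}

\subsection{Amoebas and the mirror map}
Let $\Log z=(\log|z_1|,\dots,\log|z_d|)$ and $T_x=\Log^{-1}(x)$. The \emph{amoeba} of $f=f_c\neq0$ is $\cA_f=\Log\{f=0\}$. Its \emph{Ronkin function} $N_f(x)$ is the average of $\log|f|$ over $T_x$. We use the following facts.

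\begin{itemize}
\item[(R1)] $N_f$ is convex, and it is affine on a connected open set exactly when that set misses $\cA_f$. The components of $\R^d-\cA_f$ are convex. On each of them $\nabla N_f$ is a point $a\in A$, called the order, which is the vector of winding numbers of $f$. There is at most one component $E_a(f)$ of order $a$, and there is one if $a$ is a vertex of the Newton polytope \cite{FPT,PR}.
\item[(R2)] There is $C_A>0$, depending only on $A$, such that \cite{Ma}
$$C_A^{-1}\max_b|c_b|e^{b\cdot x}\leq e^{N_f(x)}\leq\sum_b|c_b|e^{b\cdot x}.$$
\item[(R3)] $N_{f_c}(x)$ is continuous in $(c,x)$ for $c\neq0$ \cite{Bo}.
\end{itemize}
Hurwitz's theorem gives one more.
\begin{itemize}
\item[(R4)] If $c^j\to c\neq0$ and an open ball $W$ lies in every $E_a(f_{c^j})$, then $W\subset E_a(f_c)$.
\end{itemize}

Let $\cU\subset\C^A$ be the open set of those $c$ with $E_a(f_c)\neq\emptyset$ for all $a\in A$. For $c\in\cU$, the function $f_c/z^a$ has a holomorphic logarithm over $E_a(f_c)$. Define
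$$\Psi_a(c)=\exp\big(\text{average of }\log(f_c/z^a)\text{ over }T_x\big),\qquad x\in E_a(f_c).$$
This is independent of $x$ and of the branch, and gives a holomorphic map $\Psi:\cU\to(\C^\times)^A$. Expanding the logarithm shows that
\begin{equation}\label{lop}
\sum_{b\neq a}|c_b|e^{(b-a)\cdot x}<|c_a|\quad\Longrightarrow\quad x\in E_a(f_c)\ \text{ and }\ \Psi_a(c)=c_ae^{-g_a(c)}.
\end{equation}
Thus $\Psi$ continues the mirror map to $\cU$.

If $f$ has Newton polytope $P$, the Legendre transform
$$\sigma_f(p)=\sup_x\,(p\cdot x-N_f(x))$$
is finite on $P$ by (R2), and continuous there \cite[Theorem 10.2]{Ro}. For $c\in\cU$, evaluating at a point of $E_a(f_c)$ gives
\begin{equation}\label{bound}
\sigma_{f_c}(a)=-\log|\Psi_a(c)|,\qquad|c_a|\leq C_A|\Psi_a(c)|.
\end{equation}

\subsection{Two variables}
Let $d=2$, and write $|O|$ for the Lebesgue measure of $O$. The Monge-Amp\`ere measure of $N_f$ is $\mu_f(O)=|\partial N_f(O)|$, where $\partial$ denotes the subdifferential. If $f$ has Newton polygon $P$, then $\mu_f$ is supported on $\cA_f$ and has total mass $|P|$. The inequality of Passare-Rullg\aa rd \cite{PR} (see also \cite[Section 3]{MR}) states that
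\begin{equation}\label{PRineq}
\mu_f(O)\geq\pi^{-2}|O|\qquad\text{for all Borel sets }O\subset\cA_f.
\end{equation}
For an edge $e$ of $P$, the terms of $f$ on $e$ form a polynomial $f_e$ in one variable, up to a monomial factor.

\begin{lemma}\label{edge}
The function $\sigma_f$ is affine between consecutive lattice points of $e$. Its increments between these points are the logarithms of the moduli of the roots of $f_e$. If these moduli are distinct, then $E_a(f)\neq\emptyset$ for all $a\in A\cap e$.
\end{lemma}
\begin{proof}
We may assume $e\subset\{p_2=0\}$ and $P\subset\{p_2\geq0\}$. Then $N_f(x_1,x_2)$ decreases to $N_{f_e}(x_1)$ as $x_2\to-\infty$, so $\sigma_f|_e$ is the Legendre transform of $N_{f_e}$. The first two claims now follow from Jensen's formula. If the moduli are distinct, there is a circle $|z_1|=e^{x_1}$ on which $f_e$ is nonzero with winding number $a_1$. Then $(x_1,x_2)\in E_a(f)$ for $x_2\ll0$.
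\end{proof}

\section{Convergence of the SYZ mirror}\label{sec4}

\subsection{A bound independent of the fan}
In this subsection and the next, $n$ is arbitrary.

\begin{lemma}\label{center}
Let $h\in\cK$ and $t=t(h)$. For each $a\in A$ there is $x_a\in\R^d$ with
$$\sum_{b\neq a}e^{h_a-h_b+(b-a)\cdot x_a}\ \leq\ \eta(t):=(1-e^{-t/n})^{-n}-1.$$
\end{lemma}
\begin{proof}
Change integral affine coordinates and subtract an affine function from $h$. We may then assume that $a=0$, that $0,e_1,\dots,e_d$ span a simplex of the triangulation, and that $h$ vanishes on this simplex. By convexity $h\geq0$.

Consider the facet opposite to $e_i$. If it lies in $\partial P$, then $b_i\geq0$ for all $b\in A$. Otherwise it corresponds to a toric curve of area $t_i\geq t$. On the adjacent simplex $h$ equals $-t_ip_i$, so $h_b\geq-t_ib_i$ for all $b$. Putting $b_0=0$, we get $h_b\geq-t\min_{0\leq j\leq d}b_j$ in all cases. With $x_a=-\frac tn(1,\dots,1)$ it follows that
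$$h_b-b\cdot x_a\ \geq\ \frac tn\sum_{i=0}^d\big(b_i-\min_jb_j\big).$$
The map $b\mapsto(b_i-\min_jb_j)_{i=0}^d$ embeds $\Z^d$ in $\Z_{\geq0}^n$ and sends $0$ to $0$. Summing a geometric series gives the bound.
\end{proof}

\begin{prop}\label{uniform}
Let $h\in\cK$ and $|Q_a|=e^{-h_a}$. If $t(h)\geq n\log5n$, then the SYZ mirror converges at $h$, and
\begin{equation}\label{flat}
c(Q)\in\cU,\qquad\Psi(c(Q))=Q.
\end{equation}
Moreover there is $t_0\geq n\log 5n$, depending only on $A$, such that $\Psi^{-1}(Q)=\{c(Q)\}$ when $t(h)>t_0$.
\end{prop}
\begin{proof}
Bernoulli's inequality gives $\eta=\eta(t(h))\leq\frac14$, so $e^{1/2}\eta\leq r:=\frac5{12}$. Consider the Banach algebra of series over $\M$ with norm
$$\Big\|\sum u_\alpha q^\alpha\Big\|=\sum|u_\alpha|e^{-h(\alpha)}.$$
The $k$-th term of $g_a(Qe^\xi)$ is a sum over sequences $b_1,\dots,b_k\in A-\{a\}$ with $\sum_j(b_j-a)=0$. Each sequence contributes
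$$\frac{(-1)^k}k\prod_j\frac{Q_{b_j}}{Q_a}\cdot\exp\sum_j(\xi_{b_j}-\xi_a).$$
By Lemma \ref{center}, the norms of the monomials $\prod_jQ_{b_j}/Q_a$ add up to at most $\eta^k$. So on the ball $\max_b\|\xi_b\|\leq\frac14$, the $k$-th term has norm at most $r^k/k$ and Lipschitz constant at most $2r^k$. Since
$$\sum_{k\geq2}\frac{r^k}k\leq\frac{25}{168}<\frac14,\qquad\sum_{k\geq2}2r^k=\frac{25}{42}<1,$$
the map $\xi\mapsto g(Qe^\xi)$ is a contraction of this ball. Its fixed point has no constant term and solves \eqref{system}. By Theorem \ref{omt} every $\delta_a$ converges absolutely. The hypothesis of \eqref{lop} holds for $c=Qe^\xi$ at $x_a$, which gives \eqref{flat}.

Now let $c\in\cU$ be any point with $\Psi(c)=Q$. By \eqref{bound},
$$\sum_{b\neq a}|c_b|e^{(b-a)\cdot x_a}\leq C_A\eta|Q_a|.$$
Convexity gives $N_{f_c}(x_a)\geq\log|Q_a|+a\cdot x_a$, so (R2) yields $|c_a|\geq(1-C_A\eta)|Q_a|$. If $t(h)$ is large then $\eta$ is small. Hence \eqref{lop} applies, and $\xi=g(c)\in\C^A$ satisfies $c=Qe^\xi$ and $\max|\xi_a|\leq\frac14$. The estimates above also hold for numerical $\xi$, so there is only one such fixed point. Thus $c=c(Q)$.
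\end{proof}

This proves the first assertion of Theorem \ref{thmn}(1).

\subsection{Continuation of the inverse mirror map}

\begin{prop}\label{cont}
Let $\cS\subset\R^A$ be a connected open set containing some $h\in\cK$ with $t(h)>t_0$. Suppose that each point of $\cS$ has a neighborhood $\cS'$ and open balls $W_a\subset\R^d$ such that
$$c\in\cU,\ \Psi(c)\in V(\cS')\quad\Longrightarrow\quad W_a\subset E_a(f_c)\ \text{ for all }a.$$
Then $\cS\subset\cC$, and $\Psi:\Psi^{-1}(V(\cS))\to V(\cS)$ is biholomorphic with inverse $Q\mapsto c(Q)$. Moreover $|1+\delta_a|\leq C_A$ on $V(\cS)$.
\end{prop}
\begin{proof}
We first show that $\Psi$ is proper over $V(\cS)$. Let $c^j\in\cU$ with $\Psi(c^j)\to Q\in V(\cS)$. By \eqref{bound} a subsequence converges to some $c\in\C^A$. For $x\in W_a$ and large $j$ we have $N_{f_{c^j}}(x)=\log|\Psi_a(c^j)|+a\cdot x$, so $c\neq0$ by (R2). Then $c\in\cU$ by (R4), and $\Psi(c)=Q$.

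A proper holomorphic map between domains of the same dimension is a surjective finite branched covering \cite[Section 15.1]{Ru}. This applies to each component of $\Psi^{-1}(V(\cS))$, since $V(\cS)$ is connected. By Proposition \ref{uniform}, the points of an open subset of $V(\cS)$ have exactly one preimage. So there is one component and one sheet, and $\Psi$ is biholomorphic.

The inverse is holomorphic on the Reinhardt domain $V(\cS)$. Its Laurent series therefore converges absolutely on all of $V(\cS)$. This series is $c(Q)$ by Proposition \ref{uniform}. The last assertion is \eqref{bound}.
\end{proof}

\subsection{Convergence for 3-folds}
For the rest of this section $n=3$. Call a smooth function $\varphi$ on $P$ a \emph{barrier} if $\Hess\varphi$ is positive definite and $\det\Hess\varphi>\pi^2$ on $P$. Put
$$\cD=\{\varphi|_A:\ \varphi\text{ is a barrier}\}\subset\R^A.$$
For $h\in\cK$, we have $h\in\cD$ exactly when $\kappa>\pi$. The main result of this section is the following.

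\begin{theorem}\label{main}
Let $X$ be a toric Calabi-Yau 3-fold.
\begin{enumerate}
\item $\cD\subset\cC$, and $Q\mapsto c(Q)$ is a biholomorphism from $V(\cD)$ onto $\Psi^{-1}(V(\cD))$, inverse to $\Psi$. On $V(\cD)$ we have $|1+\delta_a|\leq C_A$.
\item $\cC\cap\cK=\cD\cap\cK$.
\end{enumerate}
\end{theorem}

Recall that a convex function has a pointwise Hessian almost everywhere. It is the density of the absolutely continuous part of the distributional Hessian, and its determinant is the density of the absolutely continuous part of the Monge-Amp\`ere measure. Monge-Amp\`ere measures converge weakly under locally uniform limits. For these facts see \cite{TW}.

\begin{lemma}\label{D}
\begin{enumerate}
\item $\cD$ is open and convex, and $s\cD\subset\cD$ for $s\geq1$.
\item If $\sigma$ is continuous and convex on $P$ and $\det\Hess\sigma\geq\pi^2$ almost everywhere, then $\sigma|_A\in\overline\cD$.
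\item If $h\in\cK$, then $sh\in\cD$ for all large $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Openness follows by adding small bump functions to a barrier. Convexity follows from the concavity of $\sqrt{\det}$ on positive semidefinite $2\times2$ matrices. The last claim is clear.

(2) By the same concavity, a mollification $\tilde\sigma$ of $\sigma$ satisfies $\det\Hess\tilde\sigma\geq\pi^2$ wherever it is defined. Fix an interior point $p_0$ of $P$. If the mollifying radius is much smaller than $\epsilon$, then
$$p\mapsto(1-\epsilon)^{-3}\,\tilde\sigma\big((1-\epsilon)p+\epsilon p_0\big)$$
is a barrier. These barriers tend to $\sigma$ uniformly as $\epsilon\to0$.

(3) Choose $\epsilon>0$ such that $a\mapsto h'_a-\frac\epsilon2|a|^2$ lies in $\cK$ for all $h'$ near $h$. Add $\frac\epsilon2|p|^2$ to its piecewise linear extension. By (2), $sh'\in\overline\cD$ for $s\geq\pi/\epsilon$. So $sh$ lies in the interior of $\overline\cD$, which is $\cD$.
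\end{proof}

The key estimate applies to all complex coefficients at once.

\begin{lemma}\label{compare}
Let $c\in\cU$ and $f=f_c$. If $\varphi$ is a barrier with $\varphi|_A=\sigma_f|_A$, then $\sigma_f\geq\varphi$ on $P$.
\end{lemma}
\begin{proof}
By Lemma \ref{edge} and the convexity of $\varphi$, we have $\sigma_f\geq\varphi$ on $\partial P$. So $O=\{\sigma_f<\varphi\}$ is an open subset of $\operatorname{int}P-A$, and $\sigma_f=\varphi$ on $\partial O$. Suppose that $O\neq\emptyset$.

Let $\ell$ be the tangent plane of $\varphi$ at $p\in O$. Then $\sigma_f-\ell$ is negative at $p$ and nonnegative on $\partial O$, so it has a minimum inside $O$. Hence $\nabla\varphi(O)\subset\partial\sigma_f(O)$, and
$$|\partial\sigma_f(O)|\geq\int_O\det\Hess\varphi>\pi^2|O|.$$

On the other hand, let $O'$ be the set of points of $\partial\sigma_f(O)$ where $N_f$ is differentiable. It has full measure in $\partial\sigma_f(O)$, and $\nabla N_f(O')\subset O$ by Legendre duality. Since $O\cap A=\emptyset$, (R1) shows that $O'\subset\cA_f$. Now \eqref{PRineq} gives
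$$|\partial\sigma_f(O)|=|O'|\leq\pi^2|\nabla N_f(O')|\leq\pi^2|O|,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{D}, it suffices to check the hypothesis on balls in Proposition \ref{cont} for $\cS=\cD$. Let $h^0=\varphi|_A$ for a barrier $\varphi$. For $b\in A$, choose a smooth function $\chi_b$ equal to $1$ near $b$ and to $0$ near the other points of $A$. There is $\epsilon>0$ such that
$$\varphi'(p)=\varphi(p)+\sum_b(h_b-h_b^0)\chi_b(p)+\chi_a(p)\,w\cdot(p-a)$$
is a barrier whenever $a\in A$, $\|h-h^0\|<\epsilon$ and $w\in\R^2$ has $|w|<\epsilon$. It satisfies $\varphi'|_A=h$ and $\nabla\varphi'(a)=\nabla\varphi(a)+w$.

Let $c\in\cU$ with $|\Psi_b(c)|=e^{-h_b}$ for such an $h$. By Lemma \ref{compare}, $\sigma_{f_c}\geq\varphi'$, with equality at $a$. So $\nabla\varphi(a)+w\in\partial\sigma_{f_c}(a)$. This means that $N_{f_c}(x)=a\cdot x-h_a$ on the ball $W_a$ of radius $\epsilon$ about $\nabla\varphi(a)$. By (R1), $W_a\subset E_a(f_c)$.
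\end{proof}

\subsection{Harnack curves}
Let $\cG\subset\R^A$ be the open set of real $c$ for which $f_c$ has Newton polygon $P$ and the roots of each edge polynomial have distinct moduli. Let
$$\cH=\{c\in\cG:\ |\cA_{f_c}|=\pi^2|P|\}.$$
For $c\in\cH$, equality holds in \eqref{PRineq}. We use the following known results, where $Z=\{f_c=0\}\subset(\C^\times)^2$.

\begin{itemize}
\item[(H1)] If $c\in\cH$, then $\Log|_Z$ is at most two-to-one. Every singular point of $Z$ is real, and $f_c$ has definite Hessian there \cite[Theorem 1 and Section 5]{MR}.
\item[(H2)] Let $c\in\cG$ with $Z$ smooth. Then $c\in\cH$ if and only if the real locus of $Z$ is a simple Harnack curve \cite[Theorem 1]{MR}. This condition depends only on the isotopy type of the real curve relative to the toric boundary. When it holds, $\Log$ maps the real locus homeomorphically onto $\partial\cA_{f_c}$ \cite[Lemma 8 and Corollary 9]{Mi}.
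\item[(H3)] Put $\varepsilon_a=(-1)^{a_1a_2}$. If $h\in\cK\cap\Z^A$, then $c_a=\varepsilon_ae^{-sh_a}$ defines a simple Harnack curve for all large $s$. This is patchworking with the Harnack signs; see \cite[Corollary A4]{Mi} and \cite[Proposition 4.8]{GR}.
\end{itemize}

\begin{lemma}\label{harnack}
\begin{enumerate}
\item $\cH$ is closed in $\cG$.
\item If $c\in\cH$, then $\sigma_{f_c}|_A\in\overline\cD$.
\item If $c\in\cH$ and $z_0$ is a singular point of $Z$, then $Z$ meets the torus $T_{\Log z_0}$ only at $z_0$, and $c\notin\cU$.
\item $\cH\cap\cU$ is open in $\R^A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=f_c$.

(1) For $c\in\cH$, the measure $\pi^2\mu_f$ is at most Lebesgue measure. By (R3) and weak convergence this bound passes to limits in $\cG$. Since $\mu_f$ has mass $|P|$ and support in $\cA_f$, the bound implies $|\cA_f|\geq\pi^2|P|$. The reverse inequality is \eqref{PRineq}.

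(2) For compact $O\subset\operatorname{int}P$ we have $O\subset\partial N_f(\partial\sigma_f(O))$. Hence
$$|O|\leq\mu_f(\partial\sigma_f(O))\leq\pi^{-2}|\partial\sigma_f(O)|.$$
So $\det\Hess\sigma_f\geq\pi^2$ almost everywhere, and Lemma \ref{D}(2) applies.

(3) Let $x_0=\Log z_0$. In logarithmic coordinates the two branches of $Z$ at $z_0$ have non-real tangent lines. So $\Log$ maps each branch diffeomorphically onto a neighborhood of $x_0$. In particular $x_0$ is interior to $\cA_f$. A second point of $Z\cap T_{x_0}$ would give a third preimage of some $x\neq x_0$ near $x_0$, contrary to (H1).

After changing the sign of $f$, we have $\re f(z_0e^{i\theta})\geq\epsilon|\theta|^2$ for small real $\theta$. Fix $b\in A$. For small $\lambda>0$, the polynomial $f+\lambda(z/z_0)^b$ then has no zero on $T_{x_0}$. Its order at $x_0$ equals a fixed $a\in A$ along some sequence $\lambda\to0$. By (R3), $a\in\partial N_f(x_0)$, that is, $x_0\in\partial\sigma_f(a)$. The function $N_f$ is affine on the convex set $\partial\sigma_f(a)$. If $E_a(f)$ were nonempty, this set would have nonempty interior. That interior would miss $\cA_f$ and accumulate at $x_0$, which is impossible. So $c\notin\cU$.

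(4) If $c\in\cH\cap\cU$, then $Z$ is smooth by (3). It is transverse to the toric boundary because $c\in\cG$. Its isotopy type is therefore stable under small real perturbations, and (H2) applies.
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that there is a point $h^*\in(\cC\cap\cK)-\cD$.

\smallskip
\noindent 1. \textit{A path of Harnack curves.}
Take $c$ as in (H3) with $s$ large. By Lemma \ref{center} and \eqref{lop}, $c\in\cU$ and $\Psi_a(c)=\varepsilon_ae^{-h^1_a}$, where $h^1=sh+o(1)$. Thus $h^1\in\cD\cap\cK$ by Lemma \ref{D}. By Lemma \ref{edge} and (H2), $c\in\cH$. By part (1) of the theorem, $c=c(\varepsilon e^{-h^1})$.

Let $h^0$ be the first point outside $\cD$ on the segment from $h^1$ to $h^*$. By convexity this segment lies in $\cC\cap\cK$. Put
$$h(s)=h^0+s(h^1-h^0),\qquad c^s=c(\varepsilon e^{-h(s)}),\qquad f_s=f_{c^s}.$$
Then $c^s$ is real and depends analytically on $s$ in a neighborhood of $[0,1]$. For $0<s\leq1$ we have $c^s\in\cU$ and $\sigma_{f_s}|_A=h(s)$.

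The vertex coefficients of $f_s$ never vanish. By Lemma \ref{edge} and continuity, the logarithmic moduli of the roots of the edge polynomials are the increments of $h(s)$ along the edges, for all $s\in[0,1]$. These increments are distinct on each edge since $h(s)\in\cK$. So $c^s\in\cG$ on $[0,1]$. Parts (1) and (4) of Lemma \ref{harnack} now give $c^s\in\cH$ for all $s\in[0,1]$.

\smallskip
\noindent 2. \textit{A hole closes.}
Suppose that $c^0\in\cU$. Then $c^s\in\cH\cap\cU$ for small $s<0$, and $\Psi(c^s)=\varepsilon e^{-h(s)}$ by analytic continuation. By Lemma \ref{harnack}(2), $h(s)\in\overline\cD$ for such $s$. As $h^0$ lies strictly between $h(s)$ and $h^1\in\cD$, we get $h^0\in\cD$, which is false.

Hence $E_a(f_0)=\emptyset$ for some $a$. By Lemma \ref{edge}, $a$ is an interior point of $P$. Translate $P$ so that $a=0$. For $s>0$ the convex set $E_0(f_s)$ lies in
$$\{x:\ b\cdot x\leq h_b(s)-h_0(s)\text{ for all }b\in A\},$$
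so it is uniformly bounded. The curve $f_s=0$ is smooth by Lemma \ref{harnack}(3). By (H2), $\partial E_0(f_s)$ is the image of an oval lying in one real quadrant. Choose $s_j\downarrow0$ for which this quadrant is fixed. After changing signs of the variables, it is the positive quadrant.

The function $|f_{s_j}(e^x)|$ vanishes on $\partial E_0(f_{s_j})$, so it has a positive maximum at some $x_j\in E_0(f_{s_j})$. We may assume $x_j\to x_0$. If $f_0(e^{x_0})\neq0$, a fixed ball about $x_0$ misses $\partial E_0(f_{s_j})$ for large $j$. This ball then lies in $E_0(f_{s_j})$, and (R4) gives $E_0(f_0)\neq\emptyset$. So $f_0(e^{x_0})=0$, and $e^{x_0}$ is a singular point of $f_0=0$.

By (H1), after changing the sign of all $f_s$, the Hessian of $f_0(e^x)$ at $x_0$ is negative definite. The implicit function theorem gives an analytic path $x(s)$ of critical points of $f_s(e^x)$, with $x(s_j)=x_j$ for large $j$. Put $\Delta(s)=f_s(e^{x(s)})$. Then $\Delta(0)=0$. Also $\Delta(s_j)>0$, because $x_j$ is a local maximum of $|f_{s_j}|$ and a strict local maximum of $f_{s_j}$. Thus $\Delta$ vanishes at $0$ to a finite order $k\geq1$, and $\Delta^{(k)}(0)>0$.

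\smallskip
\noindent 3. \textit{The logarithmic singularity.}
Let $F_s(\theta)=f_s(e^{x(s)+i\theta})$ for $\theta\in[-\pi,\pi]^2$. There are $r,\epsilon>0$ such that, for small $s>0$, $|\theta|\leq r$ and $0\leq j\leq k$,
\begin{equation}\label{local}
\re F_s(\theta)\geq\epsilon(s^k+|\theta|^2),\qquad\partial_s^jF_s(\theta)=\Delta^{(j)}(s)+O(|\theta|^2).
\end{equation}
By Lemma \ref{harnack}(3), $|F_s|$ is bounded below for $|\theta|\geq r$. So $x(s)\notin\cA_{f_s}$ for small $s>0$. Its order is constant in $s$, and therefore equals $0$. Hence
\begin{equation}\label{h0}
-h_0(s)=\frac1{4\pi^2}\int\log|F_s(\theta)|\,\der\theta.
\end{equation}

Differentiate $k$ times in $s$. The region $|\theta|\geq r$ contributes $O(1)$. On the disk $|\theta|\leq r$, the derivative $\partial_s^k\log F_s$ equals $\partial_s^kF_s/F_s$ plus a linear combination of products $\prod_i(\partial_s^{j_i}F_s/F_s)$, where $1\leq j_i<k$ and $\sum j_i=k$. By \eqref{local},
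$$\Big|\frac{\partial_s^jF_s}{F_s}\Big|=O\Big(1+\frac{s^{k-j}}{s^k+|\theta|^2}\Big).$$
The integral of $(s^k+|\theta|^2)^{-m}$ over the disk is of order $\log(1/s)$ for $m=1$, and of order $s^{k(1-m)}$ for $m\geq2$. Expand one of the products and consider a term with $m$ singular factors. Its integral is $O(1)$ if $m=0$, and $O(s\log(1/s))$ if $m=1$. If $m\geq2$ it is $O(s^{k-J})$, where $J\leq k$ is the sum of the $j_i$ in those factors. So all the products have bounded integrals.

Finally, \eqref{local} gives
$$\re\frac{\partial_s^kF_s}{F_s}=\Delta^{(k)}(s)\,\frac{\re F_s}{|F_s|^2}+O(1)\ \geq\ \frac{\epsilon'}{s^k+|\theta|^2}-O(1)$$
for some $\epsilon'>0$. The integral of this tends to $+\infty$ as $s\downarrow0$. So the right side of \eqref{h0} has unbounded $k$-th derivative. The left side is an affine function of $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
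Part (1) follows from Theorem \ref{main}(1). If $\kappa(\omega)=\pi$, then $sh\in\cD$ for $s>1$. Parseval's identity gives $\sum_\alpha n_{\beta_a+\alpha}^2e^{-2sh(\alpha)}\leq C_A^2$, and letting $s\downarrow1$ proves (2). If all terms are bounded at $h$, then $sh\in\cC\cap\cK\subset\cD$ for every $s>1$. So $\kappa(\omega)\geq\pi$, which proves (3).

A compact toric divisor corresponds to an interior lattice point $a$ of $P$. A convex function with $\varphi|_A=h$ is bounded above on $P$ by $\max h$ and takes the value $h_a$ at $a$. Its gradient is therefore bounded on a fixed disk about $a$, independently of $\varphi$. This bounds the integral of $\det\Hess\varphi$ over the disk, so $\kappa(\omega)<\infty$. Formula \eqref{growth} follows by applying (2) and (3) to multiples of $\omega$.
\end{proof}

\section{Lattice walks and periods}\label{sec5}

\subsection{Computation of the disk invariants by excursions}
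Let $B\subset\Z^d-\{0\}$ be any finite set. Give a word $b_1\cdots b_k$ the weight $y_{b_1}\cdots y_{b_k}$, and put $p_y(z)=\sum_by_bz^b$. A \emph{factor} of a word is a block of consecutive letters. A word is \emph{reduced} if no nonempty factor is an excursion. We use three generating series, each with constant term $1$ coming from the empty word:
\begin{itemize}
\item $\cE(y)$ counts excursions;
\item $R(y)$ counts irreducible excursions;
\item $\cW(y,z)$ counts reduced words, with the extra weight $z^{b_1+\dots+b_k}$.
\end{itemize}

\begin{lemma}\label{words}
The following identities of formal series hold:
\begin{gather}
\log\cE(y)=\sum_{k\geq1}\frac1k\CT\,p_y^k,\label{spitzer}\\
\cE(y)=R\big(\cE(y)\,y\big),\label{cumulant}\\
\cW(y,z)\,\big(R(y)-p_y(z)\big)=1.\label{inverse}
\end{gather}
\end{lemma}

The first is Spitzer's identity \cite{Sp}. The second has the form of the relation between moments and free cumulants \cite{NS}.

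\begin{proof}
Let $I$ count the nonempty excursions which return to $0$ only at the end, so that $\cE=1/(1-I)$. Consider a word of length $k$ and sum $0$ whose first $k$ partial sums attain their minimum $j$ times. Exactly $j$ of its $k$ cyclic shifts are excursions, and each of them returns to $0$ exactly $j$ times. Hence the right side of \eqref{spitzer} is $\sum_jI^j/j=\log\cE$.

We claim that every word is uniquely of the form
\begin{equation}\label{decomp}
w_0\,b_1\,w_1\cdots b_k\,w_k,
\end{equation}
where the $w_i$ are excursions and $b_1\cdots b_k$ is reduced. For existence, let $w_0$ be the longest prefix which is an excursion, let $b_1$ be the next letter, and repeat. If some $b_i\cdots b_j$ were an excursion, then so would be $w_{i-1}b_iw_i\cdots b_j$, contrary to the maximality of $w_{i-1}$.

For uniqueness, it suffices to show that $w_0$ in \eqref{decomp} must be the longest such prefix. Suppose that $w_0b_1w_1\cdots b_jw'$ is an excursion, with $j\geq1$ and $w'$ a prefix of $w_j$. The partial sums of $b_1\cdots b_j$ are then $\geq0$. The sum of $w'$ is also $\geq0$, and the total is $0$. So $b_1\cdots b_j$ is an excursion, which is impossible. This proves the claim, and with it the identity
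\begin{equation}\label{allwords}
\frac1{1-p_y(z)}=\cE(y)\,\cW\big(\cE(y)\,y,z\big).
\end{equation}

Now remove the first letter of a nonempty word and apply the claim to the rest. The word is uniquely $b_1w_1\cdots b_kw_k$ with $b_2\cdots b_k$ reduced. It is an excursion exactly when $b_1\cdots b_k$ is one. An excursion $b_1\cdots b_k$ is irreducible exactly when $b_2\cdots b_k$ is reduced. Indeed, if a proper nonempty prefix is an excursion, then so is the complementary suffix. This proves \eqref{cumulant}.

Finally, \eqref{inverse} follows from \eqref{allwords} and \eqref{cumulant}, because the substitution $y\mapsto\cE(y)y$ is formally invertible.
\end{proof}

\begin{prop}\label{recursion}
Let $X$ be any toric Calabi-Yau manifold and $a\in A$. Let $R_a$ be the series $R$ for the steps $b-a$, where $b\in A-\{a\}$. Then
$$1+\delta_a=R_a\Big(\big(-Q_b(1+\delta_b)/Q_a\big)_{b\neq a}\Big).$$
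\end{prop}
\begin{proof}
Put $c=c(Q)$ and $y_b=-c_b/c_a$. By \eqref{g}, \eqref{spitzer} and Theorem \ref{omt}, $1+\delta_a=\cE(y)$. So $\cE(y)y_b=-c_b/Q_a$, and \eqref{cumulant} gives the result.
\end{proof}

A signed formula in terms of trees was given in \cite{GS}. For $X=K_Y$, Proposition \ref{recursion} has no cancellations. All $b\in B$ are vertices of $P$, so $\delta_b=0$ and
\begin{equation}\label{KY}
1+\delta_0=R\big((-Q_b/Q_0)_{b\in B}\big).
\end{equation}
Since $c_1(Y)\cdot\alpha=\sum_{b\in B}\alpha_b$, this proves Theorem \ref{thmF}(1).

\subsection{Convergence for canonical bundles}
Assume now that $d\geq2$ and that $0$ is interior to the convex hull of $B$. For $y\in\R_{>0}^B$, the function $p_y(e^x)$ is proper and strictly convex on $\R^d$. Its minimum point $x$ depends continuously on $y$. Replacing $y_b$ by $y_be^{b\cdot x}$ does not change $R(y)$, and it achieves $\sum_by_bb=0$. We define $\mathrm m(y)$ by \eqref{mahler} after this normalization. It is continuous in $y$ by (R3).

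\begin{prop}\label{radius}
For $y\in\R_{>0}^B$, we have $R(y)<\infty$ if and only if $\mathrm m(y)\leq0$. Suppose that $y$ is normalized and $\mathrm m(y)<0$. Then $R(y')-p_{y'}(z)$ has no zero on the unit torus, for every $y'\in\C^B$ with $|y'_b|\leq y_b$.
\end{prop}
\begin{proof}
Write the normalized $y$ as $\lambda\nu$, where $\lambda>0$ and $\nu$ is a probability distribution on $B$ with mean zero. Then $u_k=\CT p_\nu^k$ is the return probability of a centered random walk of dimension $d$. By the local limit theorem, $u_k=O(k^{-d/2})$, and $u_k$ has exactly this order along an arithmetic progression. So
$$\phi(t):=\cE(t\nu)=\exp\sum_k\frac{u_kt^k}k$$
has radius of convergence $1$, and $\lambda_c:=\phi(1)$ is finite. Since $d\geq2$,
\begin{equation}\label{lip}
\lambda_c-t\phi(t)=O\Big((1-t)\log\frac1{1-t}\Big)\qquad(t\uparrow1).
\end{equation}
For $t<1$, $-\log\phi(t)$ is the average of $\log|1-tp_\nu|$ over the unit torus. Letting $t\uparrow1$ gives $\mathrm m(y)=\log\lambda-\log\lambda_c$.

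Put $r(\lambda)=R(\lambda\nu)$. All coefficients are nonnegative, so \eqref{cumulant} gives $r(t\phi(t))=\phi(t)$ for $0\leq t\leq1$. Thus $r(\lambda)<\infty$ for $\lambda\leq\lambda_c$.

Suppose that $r$ has radius of convergence greater than $\lambda_c$. Then $\tau(\lambda)=\lambda/r(\lambda)$ is analytic near $\lambda_c$, and $\tau(t\phi(t))=t$. If $\tau'(\lambda_c)\neq0$, then $\phi$ extends analytically across $t=1$, contrary to Pringsheim's theorem. If $\tau'(\lambda_c)=0$, then $\tau''(\lambda_c)<0$, because $r(\lambda)/\lambda$ has positive second derivative. In that case $\lambda_c-t\phi(t)$ has exact order $\sqrt{1-t}$, contrary to \eqref{lip}. This proves the first claim.

If $\mathrm m(y)<0$, then $\lambda=t\phi(t)$ for some $t<1$. By \eqref{allwords},
$$\cW(y,1)=\frac1{(1-t)\phi(t)}<\infty.$$
So the series in \eqref{inverse} converge absolutely at $(y',z)$ for $z$ on the unit torus. This gives the second claim.
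\end{proof}

Together with \eqref{KY}, this proves Theorem \ref{thmF}(2).

For $Y=\proj^{n-1}$ with lines of area $t$, we have $y_b=e^{-t/n}$ and $\lambda=ne^{-t/n}$. The condition $\lambda\leq\lambda_c$ becomes
$$t\ \geq\ n\log n-\sum_{j\geq1}\frac{(nj)!}{j\,(j!)^n\,n^{nj}}.$$
By Stirling's formula, the $j$-th term is at most $j^{-1}\sqrt n\,(2\pi j)^{-(n-1)/2}$. For $n\geq3$ the sum is therefore at most $\frac{\sqrt3}{2\pi}\zeta(2)<\frac12$. This completes the proof of Theorem \ref{thmn}(1).

\subsection{Convergence on the whole K\"ahler cone}

\begin{proof}[Proof of Theorem \ref{thmn}(2)]
For any lattice polytope $P'\subset P$, the system \eqref{system} for $A'=P'\cap\Z^d$ defines series $\delta'_a$, $a\in A'$. Proposition \ref{recursion} holds for them with the same proof.

\smallskip
\noindent 1. \textit{$\delta'_a$ is a subseries of $\delta_a$.}
The function $\psi=\operatorname{dist}(\cdot,P')$ is convex, so $\psi(\alpha)\geq0$ on $\M$. Discarding all terms with $\psi(\alpha)>0$ is thus a ring homomorphism. For $a\in A'$, it keeps exactly the terms of $g_a$ supported on $A'$. The claim follows from the uniqueness of the solution of \eqref{system}.

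\smallskip
\noindent 2. \textit{Edges.}
If $a$ lies on an edge, then $g_a$ involves only the lattice points of that edge. So $\delta_a$ is the series attached to the edge. For a segment with lattice points $0,\dots,N$, we have the formula of \cite{LLW}:
$$\sum_jQ_j(1+\delta_j)z^j=Q_0\prod_{j=1}^N\Big(1+\frac{Q_j}{Q_{j-1}}z\Big).$$
It also follows from Proposition \ref{uniform}, since $\Psi$ sends the right side to $Q$ when $|Q_j/Q_{j-1}|$ is strictly decreasing. Hence $\delta_a$ is a polynomial with nonnegative coefficients. This proves the first assertion.

\smallskip
\noindent 3. \textit{A minimal subpolytope.}
Suppose that some point of $A$ lies on no edge. Choose $P'\subset P$ minimal among the lattice polytopes of dimension at least $2$ having a lattice point in their relative interior. We claim that $P'$ has only one such point.

Suppose that $a\neq b$ are two of them. The ray from $b$ through $a$ leaves $P'$ through the relative interior of a face $F$. Then $a$ is in the relative interior of the convex hull of $b$ and $F$. By minimality this hull is a segment, so $F$ is a vertex $v$. Likewise the ray from $a$ through $b$ leaves $P'$ at a vertex $v'$. Let $P''$ be the convex hull of $b$ and the vertices other than $v'$. It contains the image of $P'$ under the homothety with center $v$ taking $v'$ to $b$. So $P''$ has the same dimension as $P'$ and contains $a$ in its relative interior. This contradicts minimality.

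\smallskip
\noindent 4. \textit{Divergence.}
Let $a$ be the interior lattice point of $P'$. By minimality, all other points $b\in A'$ lie on edges of $P'$. By Step 2, the series $\delta'_b$ have nonnegative coefficients and do not involve $Q_a$. Replace $Q_a$ by $-Q_a$ in Proposition \ref{recursion} for $P'$. Then $1+\delta'_a$ has nonnegative coefficients, which dominate those of $R_a((Q_b/Q_a)_b)$. By Step 1,
$$\sum_\alpha|n_{\beta_a+\alpha}|e^{-sh(\alpha)}\ \geq\ R_a\big((e^{s(h_a-h_b)})_{b\in A'-\{a\}}\big).$$
Apply Proposition \ref{radius} in the lattice spanned by $P'-a$. It shows that $R_a$ is not a polynomial, since $\mathrm m(\lambda y)=\mathrm m(y)+\log\lambda$. The coefficients of $R_a$ are nonnegative integers, so $R_a(1,\dots,1)=\infty$. Hence $\mathrm m>0$ at $(1,\dots,1)$ and at all nearby points. The right side above is therefore infinite for small $s$.
\end{proof}

\subsection{Periods over integral cycles}
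The cycles below avoid the locus $u=v=0$, so they lie in the smooth part of the hypersurface.

\begin{prop}\label{cycles}
Let $c\in\cU$ and $\alpha\in H_2(X,\Z)$. There is an integral $n$-cycle $\gamma_\alpha$ in $\{uv=f_c\}$, locally continuous in $c$, with
$$\exp\Big(-\int_{\gamma_\alpha}\check\Omega\Big)=\prod_a\Psi_a(c)^{\alpha_a}.$$
\end{prop}
\begin{proof}
Choose $x_a\in E_a(f_c)$ and a branch $L_a$ of $\log(f_c/z^a)$ on $T_{x_a}$. Define an $n$-chain $S_a$ by
$$(s,z)\mapsto(u,v,z)=\big(z^ae^{sL_a(z)},\,e^{(1-s)L_a(z)},\,z\big),\qquad s\in[0,1],\ z\in T_{x_a}.$$
Then $\int_{S_a}\check\Omega$ is a value of $\log\Psi_a(c)$, up to a sign depending only on $d$. Also $\partial S_a=\tau'_a-\tau_a$, where $\tau'_a$ and $\tau_a$ are the lifts of $T_{x_a}$ with $v=1$ and $u=z^a$ respectively. It suffices to show that $\sum\alpha_a\tau'_a$ and $\sum\alpha_a\tau_a$ bound chains on which $\check\Omega$ integrates to zero.

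The tori $\tau'_a$ are homologous to each other in the complex hypersurface $\{v=1\}\cong(\C^\times)^d$, on which $\check\Omega$ vanishes. Since $\sum\alpha_a=0$, this settles the first cycle.

For the second, work in the chart $\{u\neq0\}\cong(\C^\times)^n$ with coordinates $(z,u)$. Move $\tau_a$ inside the complex hypersurface $\{u=z^a\}$ until it lies in the unit torus $T^n$. This sweeps out a chain with zero integral. Let $K_a$ be the chain
$$(s,\theta)\mapsto\big(e^{2\pi i\theta},\,e^{2\pi is\,a\cdot\theta}\big),\qquad(s,\theta)\in[0,1]\times[0,1]^d.$$
Its integral is $\pm\pi i\sum_ja_j$, which is linear in $a$. So $\sum\alpha_aK_a$ has integral zero. Moreover
$$\partial\sum\alpha_aK_a=\sum\alpha_a\tau_a+\zeta,$$
where $\zeta$ is a $d$-cycle in $\Theta=T^n\cap\bigcup_j\{z_j=1\}$.

The class of $\tau_a$ in $H_d(T^n,\Z)$ is an affine function of $a$. So $\sum\alpha_a\tau_a$ is null-homologous in $T^n$, and hence so is $\zeta$. Now $\Theta$ is a subcomplex of the standard cell structure of $T^n$, whose boundary maps all vanish. Thus $H_d(\Theta,\Z)\to H_d(T^n,\Z)$ is injective, and $\zeta$ bounds in $\Theta$. As $\check\Omega$ vanishes on $\Theta$, the second cycle is settled.

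Closing up $\pm\sum\alpha_aS_a$ by these chains gives $\gamma_\alpha$. The points $x_a$ can be kept fixed for nearby $c$, so $\gamma_\alpha$ varies continuously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
By Proposition \ref{cycles}, it is enough to verify \eqref{flat}. In the first two cases this is Theorem \ref{main}(1) and Proposition \ref{uniform}.

In the third case, $f_{c(Q)}=Q_0(R(y')-p_{y'})$ with $y'_b=-Q_b/Q_0$. Rescale $z$ so that $|y'|$ is normalized. By Proposition \ref{radius}, this polynomial has no zero on the unit torus. Its order there is $0$, as one sees by shrinking $y'$ to $0$. All other points of $A$ are vertices, so $c(Q)\in\cU$ by (R1). The region $\mathrm m<0$ is the convex set $\cC$. Hence the identity $\Psi(c(Q))=Q$ extends to $V(\cC)$ from the range of Proposition \ref{uniform}.
\end{proof}

\subsection{Examples}

\subsubsection{$K_{\proj^1\times\proj^1}$}
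Let the two rulings have areas $t_1$ and $t_2$. By Theorem \ref{thmF}, the SYZ mirror converges exactly when
$$\int_0^1\!\!\int_0^1\log\Big(4e^{-t_1/2}\sin^2\pi\theta_1+4e^{-t_2/2}\sin^2\pi\theta_2\Big)\,\der\theta_1\der\theta_2\leq0.$$
For $t_1=t_2=t$, this says $t\geq8G/\pi=2.332\ldots$, where $G$ is Catalan's constant.

\subsubsection{Resolutions of $\C^3/(\Z_k\times\Z_k)$}
Let $P$ be $k$ times the standard triangle, triangulated by the lines on which $p_1$, $p_2$ or $p_1+p_2$ is an integer. The mirror curve has genus $(k-1)(k-2)/2$. Let $h$ be the restriction to $A$ of
$$\varphi(p)=\tfrac12\big(t_1p_1^2+t_2p_2^2+t_3(p_1+p_2)^2\big),\qquad t_1,t_2,t_3>0.$$
The compact toric curves have areas $t_1,t_2,t_3$. By Theorem \ref{thm3}, the SYZ mirror converges for every $k$ if
$$\det\Hess\varphi=t_1t_2+t_2t_3+t_3t_1>\pi^2.$$

This condition is sharp as $k\to\infty$. Let $\varphi'$ be any convex function which agrees with $\varphi$ on $A$. By convexity $\varphi'\leq\varphi+O(1)$ on $P$. Reflecting $p$ in a nearby lattice point gives $\varphi'(p)\geq\varphi(p)-O(1)$ away from $\partial P$. So $k^{-2}\varphi'(kp)\to\varphi(p)$ locally uniformly in the open triangle. Weak convergence of Monge-Amp\`ere measures then gives $\kappa(\omega)^2\to t_1t_2+t_2t_3+t_3t_1$. In particular, if this number is less than $\pi^2$, the SYZ mirror diverges for all large $k$.

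\end{document}
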